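\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\del{\partial}
\def\Fix{\mathrm{Fix}}
\def\id{\mathrm{id}}

\title[Floer homology of surface diffeomorphisms]{Symplectic Floer homology of surface diffeomorphisms by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cotton-Clay's computation of the symplectic Floer homology of pseudo-Anosov and reducible mapping classes, including the module structure and the case of surfaces with boundary. The answer is a sum of relative homology groups, one for each component of the fixed set of a smoothed Nielsen--Thurston representative. The proof needs no bifurcation analysis, no neck stretching, and no earlier computation for special mapping classes.
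\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix a compact connected surface $\Sigma$ with $\chi(\Sigma)<0$ and an area form $\omega$. Our diffeomorphisms preserve orientation and have no fixed points on $\del\Sigma$. As in \cite{CC}, a \emph{mapping class} is a component of the space of such maps. Coefficients are in $\ZZ/2$ unless indicated.

If a symplectomorphism $\phi$ has nondegenerate fixed points, they generate a $\ZZ/2$-graded complex $CF_*(\phi)$. Its differential counts holomorphic cylinders in $\RR\times M_\phi$, where $M_\phi$ is the mapping torus. The homology $HF_*(\phi)$ is a module over $H^*(\Sigma)\cong H_{2-*}(\Sigma,\del\Sigma)$. To make the counts finite one imposes a condition on the two-form $\omega_\phi$ induced on $M_\phi$ and the Euler class $c_\phi$ of the vertical tangent bundle.

\begin{defn}[\cite{CC}]
Let $T(M_\phi)\subset H_2(M_\phi;\RR)$ be spanned by the maps of tori which fiber over $S^1$ with circle fibers. We call $\phi$ \emph{weakly monotone} if $[\omega_\phi]$ is zero on the kernel of $c_\phi|_{T(M_\phi)}$.
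\end{defn}

Seidel \cite{S2} defined $HF_*(h)$, for a mapping class $h$ of a closed surface, using \emph{monotone} representatives, those for which $[\omega_\phi]$ is a multiple of $c_\phi$. These are weakly monotone.

Thurston's classification cuts $\Sigma$ into periodic and pseudo-Anosov pieces joined by annuli. In \S\ref{standard} we build from it a smooth area-preserving representative of $h$, the \emph{standard form map}. Each component $F$ of its fixed set is a point or a compact subsurface. A boundary circle of such a subsurface is \emph{positive} or \emph{negative} if the map twists in that direction just outside it. It is \emph{$p$-pronged} if it bounds a pseudo-Anosov piece and has $p$ prongs there. A fixed point or invariant boundary circle of a pseudo-Anosov piece is \emph{unrotated} if each of its prongs is preserved. Regular points have two prongs.

Associate a pair $(U_F,U_F^-)$ to $F$ as follows.
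\begin{itemize}
\item If $F$ is a subsurface, $U_F$ is a regular neighborhood of $F$, whose boundary we identify with $\del F$. The set $U_F^-$ consists of the negative circles and $p$ disjoint arcs in each $p$-pronged circle.
\item If $F$ is an unrotated point with $p$ prongs, $U_F$ is a disk around it and $U_F^-$ consists of $p$ disjoint boundary arcs.
\item If $F$ is any other point, $U_F$ is a disk around it and $U_F^-=\emptyset$.
\end{itemize}

\begin{thm}\label{main}
Let $h$ be any mapping class. All weakly monotone maps in $h$ with nondegenerate fixed points have the same Floer homology $HF_*(h)$, up to isomorphism of graded modules. Moreover
\[
HF_*(h)\cong\bigoplus_F H_{*\,(\mathrm{mod}\,2)}(U_F,U_F^-),
\]
where $F$ runs over the components of the fixed set of the standard form map, and $H^*(\Sigma)$ acts on each summand by cap product.
\end{thm}

This contains the main results of Cotton-Clay \cite[Theorems 1.4, 1.6 and 4.16]{CC}, which we state next. As there, a class with full twists along $\del\Sigma$ counts as reducible.

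\begin{thm}\label{pa}
Let $h$ be pseudo-Anosov.
\begin{enumerate}
\item All symplectomorphisms in $h$ are weakly monotone. Thus $HF_*(\phi)\cong HF_*(h)$ for each nondegenerate $\phi$ in $h$.
\item Let $\phi_{sm}$ be a nondegenerate symplectic smoothing of the singular representative of $h$, with one fixed point for each regular fixed point or rotated fixed singularity, $p-1$ for each unrotated $p$-pronged singularity, $p$ for each unrotated $p$-pronged boundary circle, and no others. Then $HF_*(\phi_{sm})=CF_*(\phi_{sm})$.
\item Classes of positive degree in $H^*(\Sigma)$ act as zero.
\end{enumerate}
\end{thm}

The smoothing used in \cite{CC} is of this kind. Remark \ref{sm} gives explicit formulas for one.

\begin{thm}\label{red}
Let $h$ be reducible, with standard form map $\phi$.
\begin{enumerate}
\item A symplectomorphism in $h$ which permutes the reducing curves and has finite order on the periodic pieces is weakly monotone. This applies to $\phi$ and to the standard form maps of \cite{CC}.
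\item Let $\Sigma_a$ be the union of the fixed subsurfaces with no pronged boundary, and $\del_-\Sigma_a$ the union of its negative circles. Let $\Sigma_1$ be the union of the periodic pieces on which $\phi\ne\id$, and $n_f$ the number of annuli whose two ends $\phi$ exchanges. Then
\[
HF_*(h)\cong H_*(\Sigma_a,\del_-\Sigma_a)\oplus\bigoplus_F(\ZZ/2)^{m(F)-\chi(F)}\oplus(\ZZ/2)^{\Lambda(\phi|_{\Sigma_1})+2n_f}\oplus C_{pA}.
\]
The second term is odd. In it, $F$ runs over the remaining fixed subsurfaces and $m(F)$ is the total number of prongs on $\del F$. The third term is even, and $\Lambda$ is the Lefschetz number. The group $C_{pA}$ has the generators listed in Theorem \ref{pa}(2) for the interior fixed points of the pseudo-Anosov pieces.
\item $H^*(\Sigma)$ acts by cap product on the first term. Classes of positive degree act as zero on the others.
\end{enumerate}
\end{thm}

Ni \cite{Ni} pointed out that the contribution $2n_f$ must be added to the formula printed in \cite[Theorem 4.16]{CC}. We compare the formulas in \S\ref{redproof}.

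\subsection{Relationship with earlier work}

Seidel \cite{S1} treated Dehn twists along disjoint curves, and Gautschi \cite{Ga} treated all classes without pseudo-Anosov pieces. The general case is due to Cotton-Clay \cite{CC}, and we know of no other proof of it. Ours is simpler in three places.

\emph{Invariance.} In \cite{CC} this rests on Lee's bifurcation analysis \cite{Lee}, with a further argument in twisted coefficients for the module structure. We observe that the complex does not change at all near a regular parameter. Ordinary Hamiltonian invariance lets us make any given parameter regular, so the Floer homology is locally constant.

\emph{Topology.} In \cite{CC} the Nielsen classes are taken from Birman--Kidwell \cite{BK} and Jiang--Guo \cite{JG}, and weak monotonicity requires a separate case analysis. We deduce both from one lemma about lifts to the universal cover.

\emph{Flow lines.} In \cite{CC} the map is first made nondegenerate, and flow lines are then confined by neck stretching and energy estimates adapted to the local models. We keep the degenerate fixed sets until the last step. Each is a whole Nielsen class, so the flow lines of a small perturbation have small energy and stay near it.

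The individual techniques have precedents. Confinement by small energy is the basis of local Floer homology; see \cite{Gi}. McLean \cite{Mc} and Fern\'andez de Bobadilla--Pe{\l}ka \cite{FP} applied it to codimension zero fixed sets. The closest work to \S\ref{compute} is that of de la Bodega and de Lorenzo Poza \cite{BL}, who combine it with Nielsen classes for monodromies of plane curve singularities. Those have no pseudo-Anosov pieces.

Lemma \ref{small} is a form of \cite[Theorem 7.3]{SZ}, proved by the familiar use of the Poincar\'e inequality (compare \cite[Chapter 10]{AD}). Proposition \ref{nielsen} is essentially the result of \cite{BK,JG}, and the use of transverse measures for this purpose goes back to them. Proposition \ref{loops} is a known fact of Nielsen--Thurston theory. Lemma \ref{path} follows \cite{S2,CC}, and Floer complexes at different values of the flux were compared in \cite{LO}. Our smoothing is the one used in \cite{CC} at rotated singularities, in the spirit of \cite{GK}. Lemma \ref{bdry} is an intersection positivity argument like that in \cite{HS}.

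\subsection{Organization of the paper}

In \S\ref{floer} we recall Floer homology and prove invariance. In \S\ref{maps} we construct the standard form map, find its Nielsen classes, and prove weak monotonicity. In \S\ref{compute} we prove the three theorems. From outside we use the foundations of Floer and Morse homology, Moser's theorem, Thurston's classification, and basic facts about CAT(0) complexes. No result of \cite{CC} is used.

\section{Floer homology, atoroidal maps, and invariance}\label{floer}

\subsection{Review of symplectic Floer homology}

Write $M_\phi=(\RR\times\Sigma)/((t+1,x)\sim(t,\phi(x)))$. Its space of sections $\Gamma(M_\phi)$ consists of the paths with $\gamma(t)=\phi(\gamma(t+1))$, and fixed points give constant sections. Two fixed points are \emph{Nielsen equivalent} if their sections are homotopic. Equivalently, some lift of $\phi$ to the universal cover fixes a lift of each.

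Choose complex structures $J_t$ on $\Sigma$, compatible with $\omega$, with $J_{t+1}=\phi^*J_t$. A \emph{flow line} from $x$ to $y$ is a solution $u:\RR^2\to\Sigma$ of
\begin{equation}\label{cr}
u(s,t)=\phi(u(s,t+1)),\qquad \del_su+J_t\del_tu=0
\end{equation}
which tends to $x$ as $s\to+\infty$ and to $y$ as $s\to-\infty$. In particular $x$ and $y$ are Nielsen equivalent. The energy of a solution is its area $\int_{\RR\times[0,1]}u^*\omega$, which is zero only for constants.

A nondegenerate fixed point is even or odd according as $\det(1-d\phi)$ is positive or negative. The differential counts flow lines of index one up to translation. To let $a\in H^1(\Sigma)$ act, choose a dual $1$-manifold $C$ missing the fixed points, and weight each of these flow lines by the intersection number of the path $u(\cdot,0)$ with $C$. The ring $H^*(\Sigma)$ is generated by $H^1(\Sigma)$, so this determines the module structure.

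Call $\phi$ \emph{atoroidal} if $[\omega_\phi]$ vanishes on all of $T(M_\phi)$, that is, if every loop in $\Gamma(M_\phi)$ has area zero. Then all paths of sections between two given fixed points have the same area. We will see in \S\ref{wm} that atoroidal and weakly monotone mean the same thing.

We use the following standard facts \cite{Fl1,DS,FHS,S2}.
\begin{itemize}
\item[(F1)] If $(\phi_n,J^n)\to(\phi,J)$ in $C^\infty$, then solutions of \eqref{cr} with bounded energy subconverge in $C^\infty_{loc}$. There is no bubbling, as $\pi_2(\Sigma)=0$. If $\phi$ is nondegenerate, flow lines of fixed index and bounded energy subconverge to a broken flow line of that total index.
\item[(F2)] For nondegenerate $\phi$, a dense set of $J$ is \emph{regular}, meaning that all flow lines are cut out transversally. A regular flow line of index one persists, uniquely up to translation, under small changes of $(\phi,J)$.
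\item[(F3)] For nondegenerate atoroidal $\phi$, the module $HF_*(\phi)$ is defined. It is independent of the regular $J$ and is invariant under Hamiltonian isotopies supported in the interior of $\Sigma$.
\end{itemize}
As usual, a small change of $\phi$, Hamiltonian or not, is treated as a small perturbation of the equation on a fixed mapping torus. The boundary causes no difficulty, for the following reason.

\begin{lemma}\label{bdry}
No solution of \eqref{cr} meets $\del\Sigma$.
\end{lemma}

\begin{proof}
Suppose $u(z_0)\in\del\Sigma$. In a half-plane chart centered at $u(z_0)$, the map $u$ solves a linear Cauchy--Riemann equation. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, either $u$ is constant near $z_0$ or it has nonzero winding number around $z_0$. The latter is impossible in a half-plane. So $u^{-1}(u(z_0))$ is open and closed, and $u$ is constant. Its value is a fixed point on $\del\Sigma$, which we have excluded.
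\end{proof}

The same proof applies to the continuation equation for (F3). Taking limits, we see that solutions of bounded energy stay in a compact part of the interior.

\subsection{Tori and flux}

Call a loop $\alpha$ in $\Sigma$ \emph{invariant} if $\phi(\alpha)$ is freely homotopic to $\alpha$. This depends only on the mapping class. A loop in $\Gamma(M_\phi)$ amounts to an invariant loop $\alpha$ together with such a homotopy. Since every map from a torus to $\Sigma$ is nullhomologous, its class $T_\alpha\in H_2(M_\phi;\RR)$ depends only on the free homotopy class of $\alpha$. These classes span $T(M_\phi)$.

The \emph{flux} of a symplectic isotopy from $\id$ to $\sigma$ is the class $b\in H^1(\Sigma;\RR)$ which assigns to a loop the area it sweeps out. Concatenating homotopies gives, with a suitable choice of signs,
\begin{equation}\label{flux}
\omega_{\sigma\phi}(T_\alpha)=\omega_\phi(T_\alpha)+b(\alpha).
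\end{equation}
In particular, Hamiltonian perturbations of atoroidal maps are atoroidal.

\begin{lemma}\label{path}
Two atoroidal maps $\phi_0,\phi_1$ in $h$ are joined by a smooth path of atoroidal maps in $h$.
\end{lemma}

\begin{proof}
By Moser's theorem (\cite{Mo}, and \cite{Ba} for the version fixing the boundary), they are joined by symplectomorphisms $\phi_r$ in $h$. Let $b_r$ be the flux from $\phi_0$ to $\phi_r$. It vanishes on the boundary circles. Represent the classes with this property, linearly, by closed forms supported in the interior. Let $\zeta_r$ be the time-one map of the symplectic vector field so obtained with flux $rb_1-b_r$. Then $\zeta_0=\zeta_1=\id$. By \eqref{flux}, $\omega_{\zeta_r\phi_r}(T_\alpha)$ is affine in $r$. It is zero at both ends, hence for all $r$.
\end{proof}

\subsection{Invariance}

\begin{prop}\label{inv}
All nondegenerate atoroidal maps in $h$ have isomorphic Floer homology, as graded $H^*(\Sigma)$-modules.
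\end{prop}

\begin{proof}
Take a path $\phi_r$ as in Lemma \ref{path}. Let $G(r)$ be the isomorphism class of $HF_*(\kappa\phi_r)$, for any Hamiltonian $\kappa$ supported in the interior which makes $\kappa\phi_r$ nondegenerate. By (F3), $G(r)$ does not depend on $\kappa$. It suffices to show that $G$ is locally constant.

Fix $r_0$. Composing the whole path with one $\kappa$, we may assume that $\phi_{r_0}$ is nondegenerate. Choose a regular $J$ for it. For $r$ near $r_0$ the map $\phi_r$ is nondegenerate, its fixed points vary smoothly, and their Nielsen equivalences do not change. Join each equivalent pair by a path of sections depending smoothly on $r$. Since $\phi_r$ is atoroidal, the area of this path is the energy of every flow line between that pair. So energies are bounded uniformly for $r$ near $r_0$.

Let $r_n\to r_0$, and choose regular $J^n$ for $\phi_{r_n}$ with $J^n\to J$. By (F1), flow lines of index one for $(\phi_{r_n},J^n)$ subconverge to broken flow lines for $(\phi_{r_0},J)$. Nonconstant flow lines for the latter have positive index, so no breaking occurs. With (F2), this gives for large $n$ a bijection between the index one flow lines of the two pairs, up to translation. It preserves intersection numbers with $C$. The two complexes and their $H^1(\Sigma)$-actions are therefore identical, and $G(r_n)=G(r_0)$.
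\end{proof}

\section{Standard form maps}\label{maps}

\subsection{Structure of standard form maps}\label{standard}

By Thurston's classification \cite{Th,FLP}, $\Sigma$ is a union of \emph{pieces} of negative Euler characteristic and disjoint \emph{annuli}, which are permuted by a homeomorphism representing $h$. There is one annulus around each reducing curve and one collar at each component of $\del\Sigma$. The first return map of each piece is periodic or pseudo-Anosov. We take a minimal system of reducing curves, so that the following holds.
\begin{itemize}
\item[(M)] If a power of the map is the identity on the pieces on both sides of an annulus $A$, then on $A$ it is not isotopic to the identity relative to $\del A$.
\end{itemize}

We now construct $\phi$ together with an invariant area form. Rescaling this form does not affect Floer homology, and by Moser's theorem a conjugation isotopic to the identity then turns it into $\omega$. Throughout, $\theta\in\RR/\ZZ$, and $\omega=dq\wedge d\theta$ in coordinates $(q,\theta)$. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$.

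\subsubsection*{Periodic pieces}
Choose hyperbolic metrics with geodesic boundary for which $\phi$ is an isometry. Each boundary circle has a collar with coordinates $(q,\theta)$ in which $\phi$ is a rigid rotation.

\subsubsection*{Pseudo-Anosov pieces}
Collapse the boundary circles to marked points. The invariant foliations define a flat metric, in which the singular representative $\phi_0$ is locally affine with derivative $\pm\,\mathrm{diag}(\lambda,\lambda^{-1})$, $\lambda>1$. A point with $p$ prongs has cone angle $p\pi$. Here $p\geq3$ at an unmarked singularity and $p\geq1$ at a marked point.

Around each such point use polar coordinates $(q,\theta)$, where $q$ is the enclosed area and $\theta$ the normalized angle. In these charts $\phi_0$ is a rotation $\rho$ by a multiple of $1/p$, composed with the time-one map of $cq\sin(2\pi p\theta)$ for some $c>0$. Replace this Hamiltonian by
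\begin{equation}\label{prong}
H=g(q)\sin(2\pi p\theta),
\end{equation}
where $g$ vanishes to infinite order at $0$, has $g'>0$ for $q>0$, and equals $cq$ outside a small interval. Restore the boundary circles as the circles $q=0$. The resulting map $\phi$ is smooth and area-preserving, and it agrees with $\rho$ to infinite order at $q=0$. It differs from $\phi_0$ by an isotopy supported near the singular and marked points and fixing them.

This creates no fixed points with $q>0$. That is clear near a point moved by $\phi_0$. Near a fixed one, the flow of $H$ preserves the $2p$ rays where $H=0$ and the sectors between them. Along its orbits, $q$ is strictly monotone on the rays and $\theta$ is strictly monotone in the sectors. A nontrivial $\rho$ moves every ray and every sector.

\subsubsection*{Annuli}
Give each annulus coordinates $(q,\theta)\in[0,1]\times\RR/\ZZ$ extending those of the adjacent collars. Map it to its image by
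\[
(q,\theta)\mapsto(q,\theta-f(q))\qquad\text{or}\qquad(q,\theta)\mapsto(1-q,-\theta+f(q)).
\]
Choose $f(0)$ and $f(1)$ so that $\phi$ matches the pieces, has no fixed points on $\del\Sigma$, and lies in $h$. Take $f$ smooth, monotone, and constant near both ends, with $f^{-1}(n)$ empty or an interval of positive length for each $n\in\ZZ$. This completes the definition of the standard form map.

\subsubsection*{The fixed set}
The set $\Fix(\phi)$ has finitely many components, of three types.
\begin{itemize}
\item[(I)] Subsurfaces made of fixed pieces and annuli $f^{-1}(n)\times\RR/\ZZ$. Each boundary circle is either pronged or interior to an annulus. In the second case it is \emph{positive} if $f$ is increasing and \emph{negative} if $f$ is decreasing.
\item[(II)] Unrotated interior singularities.
\item[(III)] Nondegenerate points. The odd ones are the unrotated regular points of pseudo-Anosov pieces. The even ones are the rotated interior points of those pieces, the rotation centers in periodic pieces, and two points in each annulus whose ends are exchanged.
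\end{itemize}
Near a component $F$ of type I or II, $\phi$ is the time-one map of a function $H$ which vanishes to infinite order on $F$. Outside a pronged circle or a singularity, $H$ is given by \eqref{prong}. Outside a positive or negative circle, $H$ is a primitive of $f-n$. In coordinates with $q\geq0$ pointing away from $F$, this is $g(q)$ or $-g(q)$ respectively, again with $g'>0$ for $q>0$.

\subsection{Nielsen classes and invariant loops}

The universal cover $\widetilde\Sigma$ is partitioned into \emph{tiles}: the closed strips covering the annuli, and the interiors of the lifted pieces. Adjacent tiles share a line, which separates $\widetilde\Sigma$. So the tiles are the vertices of a tree, along which strips and pieces alternate. Lifts of powers of $\phi$ act on this tree.

Suppose that a lift $\Phi$ of $\phi^k$, $k\geq1$, preserves a lift $\widetilde P$ of a piece $P$. An \emph{anchor} is a boundary line of $\widetilde P$ preserved by $\Phi$ or, when $k=1$, a fixed point of $\Phi$ in the interior of $\widetilde P$.

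\begin{lemma}\label{rigid}
\begin{enumerate}
\item If there are two anchors, then $P$ is periodic and $\Phi$ is the identity on $\widetilde P$.
\item If $P$ is pseudo-Anosov and $\Phi$ commutes with a deck transformation $\tau\ne1$ of $\widetilde P$, then $\tau$ preserves a boundary line.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is periodic, $\Phi$ is an orientation-preserving isometry of a convex subset of the hyperbolic plane. It fixes the unique shortest segment between two anchors pointwise, so it is the identity.

Let $P$ be pseudo-Anosov. Complete the interior of $\widetilde P$ in the lifted flat metric. This adds one point of infinite cone angle for each boundary line. The result $\widehat P$ is a simply connected Euclidean complex with finitely many shapes of cells and all cone angles at least $2\pi$. Hence it is CAT(0), and its geodesics are the chains of straight segments which make angles at least $\pi$ on both sides \cite[Chapters I.7 and II.5]{BH}.

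Let $\Phi_0$ be the lift of $\phi_0^k$ to $\widehat P$ corresponding to $\Phi$. The two lifts induce the same automorphism of the deck group, and the anchors give distinct fixed points of $\Phi_0$. A linear map preserves the property that an angle is at least $\pi$, so $\Phi_0$ takes geodesics to geodesics. It multiplies the horizontal and vertical lengths $\int|dx|$ and $\int|dy|$ of a path by $\lambda^k$ and $\lambda^{-k}$. Thus no nonconstant geodesic segment has the same pair of lengths as its image.

If there were two anchors, the unique geodesic between them would be its own image. This proves (1).

If $\tau$ preserves no boundary line, it has no fixed point in $\widehat P$. Cellular isometries of complexes with finitely many shapes are semisimple \cite{Br}, so $\tau$ has an axis. Its image under $\Phi_0$ is another axis. Two axes coincide or bound a flat strip \cite[Chapters II.2 and II.6]{BH}, so their periods have the same horizontal and vertical lengths. This contradiction proves (2).
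\end{proof}

\begin{prop}\label{nielsen}
The Nielsen classes of $\phi$ are the components of $\Fix(\phi)$.
\end{prop}

\begin{proof}
Each component is path connected and so lies in one class. It remains to show that $\Fix(\Phi)$ is connected for every lift $\Phi$ of $\phi$. Its intersection with any strip is connected, being empty, a point, or of the form $f^{-1}(n)\times\RR$.

Let $x\ne y$ be fixed by $\Phi$, and let $X_0\ni x,\ X_1,\dots,X_\ell\ni y$ be the path of tiles between them. Then $\Phi$ preserves each $X_i$ and each line between consecutive tiles. Every piece on the path has two anchors among $x$, $y$ and these lines. By Lemma \ref{rigid}(1), $\Phi$ is the identity on its closure. So the sets $\Fix(\Phi)\cap\overline{X_i}$ are connected, and consecutive ones share a line.
\end{proof}

\begin{prop}\label{loops}
A noncontractible invariant loop is freely homotopic into a periodic piece or an annulus.
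\end{prop}

\begin{proof}
Let $\tau$ be a deck transformation corresponding to the loop. Invariance says that some lift $\Phi$ of $\phi$ commutes with $\tau$. If $\tau$ preserves a strip we are done, so suppose it does not.

If $\tau$ fixes a vertex $\widetilde P$ of the tree, it fixes no other, since a path between two vertices contains a strip. Hence $\Phi$ preserves $\widetilde P$. By Lemma \ref{rigid}(2), $P$ is periodic, as required.

Otherwise $\tau$ translates an axis in the tree by some $b>0$, and $\Phi$ translates the same axis by some $a\in\ZZ$. The lift $\Phi^b\tau^{-a}$ of $\phi^b$ fixes every vertex of the axis. By Lemma \ref{rigid}(1) it is the identity on every piece along the axis. It therefore fixes both sides of a strip on the axis pointwise, contradicting (M).
\end{proof}

\subsection{Weak monotonicity}\label{wm}

\begin{prop}\label{mono}
For every map in $h$, the vertical Euler class vanishes on $T(M_\phi)$. Thus a map is weakly monotone if and only if it is atoroidal. A symplectomorphism $\phi'$ in $h$ which permutes the reducing curves and has finite order on the periodic pieces is atoroidal.
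\end{prop}

\begin{proof}
The covering $M_{(\phi')^k}\to M_{\phi'}$ sends $T_\alpha$ to $kT_\alpha$ and respects both the two-form and the Euler class. So we may assume that $\phi'$ is the identity on the periodic pieces, and preserves each reducing curve and boundary circle with its orientation.

If $\alpha$ is contractible, then $T_\alpha=0$. Otherwise, by Proposition \ref{loops}, we may take $\alpha$ to be an immersed loop fixed pointwise, or a covering of one of these circles. In either case $T_\alpha$ is represented by a homotopy that moves only along the curve. This has area zero, and the tangent vector of the curve trivializes the vertical bundle over it. So $\omega_{\phi'}(T_\alpha)=c_{\phi'}(T_\alpha)=0$.

The standard form map is such a $\phi'$. The Euler class is an isotopy invariant, so it vanishes on these tori for every map in $h$.
\end{proof}

\section{Floer homology of standard form maps}\label{compute}

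\subsection{Small Hamiltonians}

Let $(W,j)$ be a Riemann surface covered by the unit disk, with an area form $\omega$, and let $U\subset W$ be a compact subsurface. For a function $K$, let $Y=jX_K$ be its gradient in the metric $\omega(\cdot,j\cdot)$. Call $K$ \emph{small} if $|Y|+|\nabla Y|\leq1$ on $U$, measured in the hyperbolic metric of $W$.

\begin{lemma}\label{small}
Let $K$ be small and Morse--Smale on $U$.
\begin{enumerate}
\item Contractible one-periodic orbits of $X_K$ in $U$ are constant. Each is a nondegenerate fixed point whose parity is that of its Morse index.
\item Every solution $v:\RR\times\RR/\ZZ\to U$ of
\begin{equation}\label{ham}
\del_sv+j\del_tv=Y(v)
\end{equation}
with critical points as limits is independent of $t$. It is regular, and its index is the difference of the Morse indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift everything to the disk, where $Y$ becomes a $\CC$-valued function. The hyperbolic connection is $\nabla_aY=dY(a)+2\bar z\,aY/(1-|z|^2)$. So smallness gives $\|dY\|\leq1$ in the Euclidean norm.

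For (1), the velocity $\xi$ of a closed orbit has mean zero and satisfies $|\dot\xi|\leq|\xi|$. The Poincar\'e inequality $\|\dot\xi\|\geq2\pi\|\xi\|$ gives $\xi=0$. At a critical point the time-one map has derivative $e^B$, where $B=dX_K$ is invertible and traceless with $\|B\|\leq1$. Hence $\det(1-e^B)$ is nonzero, and it is negative exactly at saddles.

For (2), suppose that $\xi\in W^{1,2}(\RR\times\RR/\ZZ,\CC)$ has mean zero on each circle and that $|(\pm\del_s+i\del_t)\xi|\leq|\xi|$. Integration by parts gives
\[
4\pi^2\|\xi\|^2\leq\|\del_s\xi\|^2+\|\del_t\xi\|^2=\|(\pm\del_s+i\del_t)\xi\|^2\leq\|\xi\|^2,
\]
so $\xi=0$. This applies to $\xi=\del_tv$, which decays exponentially and solves $(\del_s+i\del_t)\xi=dY(v)\xi$. Thus $v$ is a gradient line.

The linearization at $v$ is $\del_s+i\del_t-dY(v(s))$. The same estimate applies to the $t$-derivative of any element of its kernel, or of the kernel of its adjoint. So its kernel and cokernel are those of the linearized gradient equation $\del_s-dY(v(s))$ on $\RR$, and the Morse--Smale condition finishes the proof.
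\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Propositions \ref{inv} and \ref{mono}. To compute $HF_*(h)$ we perturb the standard form map $\phi$, which is atoroidal.

\emph{Step 1: the perturbation.} For each component $F$ of type I or II, take a neighborhood $W$ carrying the function $H$ of \S\ref{standard}, with flow $\psi_t$. Choose a complex structure $j$ on $W$ for which $\del_q$ and $\del_\theta$ are orthogonal outside $F$. Put $U=U_F=F\cup\{q\leq\delta\}$. Since $H$ vanishes to infinite order on $F$, we can choose $\delta$ so that $2H$ is small, $\psi_t$ is defined near $U$ for $|t|\leq1$, and $\psi_1=\phi$ there. We also require $U\cap\Fix(\phi)=F$.

Choose $H_n\to H$ in $C^\infty$, Morse--Smale on $U$, with $H_n-H$ supported in the interior of $U$. Let $\psi^n_t$ be the flow of $H_n$, and define $\phi_n$ by replacing $\psi_1$ with $\psi^n_1$ near each $F$. This is a Hamiltonian perturbation of $\phi$, so it is atoroidal.

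For large $n$, the fixed points of $\phi_n$ are close to $\Fix(\phi)$. Those near $F$ lie on short closed orbits in $U$. By Lemma \ref{small}(1), $\phi_n$ is nondegenerate, and its fixed points are the critical points of the $H_n$ and the points of type III.

The map $(t,x)\mapsto(t,\psi^n_{-t}(x))$ embeds a \emph{tube} $\RR/\ZZ\times U$ in $M_{\phi_n}$. There is a limiting tube in $M_\phi$. Choose $J^n$ equal to $j$ on the tubes and converging to some $J$ for $\phi$. Inside a tube, the substitution $v=\psi^n_t(u)$ turns \eqref{cr} into \eqref{ham} with $K=H_n$.

\emph{Step 2: flow lines stay in the tubes.} The isotopy from $\phi$ to $\phi_n$ identifies homotopy classes of sections, and it puts the critical points in $U_F$ in the Nielsen class $F$. By Proposition \ref{nielsen}, the two ends of a flow line either lie in the same $U_F$ or are the same point of type III. In the second case the energy is zero and the flow line is constant.

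In the first case, join the ends $x$ and $y$ by a path in $U_F$, viewed as a path of sections in the tube. Its area is $H_n(x)-H_n(y)$. Since $\phi_n$ is atoroidal, this is the energy of the flow line. It tends to zero uniformly, because the critical points of $H_n$ converge to $F$.

Suppose that for infinitely many $n$ some such flow line $u_n$ reaches the boundary of its tube. Translate it so that this first happens at $s=0$. By (F1), a subsequence converges to a solution of energy zero for $(\phi,J)$, that is, to a fixed point of $\phi$. Its constant section lies in the tube and meets the boundary. But every fixed point in $U$ lies in $F$, and its section lies in the interior of the tube. This is a contradiction.

\emph{Step 3: the Morse complex.} Fix a large $n$. By Step 2 and Lemma \ref{small}(2), $J^n$ is regular and the nonconstant flow lines are exactly the gradient lines of $H_n$ joining critical points within some $U_F$. So $CF_*(\phi_n)$ is the direct sum of the Morse complexes of the $H_n|_{U_F}$ and one generator for each point of type III.

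Near $\del U$ we have $H_n=H$, and the $q$-component of the gradient has the sign of $H$. The downward flow therefore enters $U$ where $H>0$ and exits where $H<0$. At a zero of $H$ on $\del U$ it passes from the region where $q$ decreases to the region where $q$ increases, so it touches $U$ from outside. Thus $U$ is an isolating block with exit set $\del U\cap\{H\leq0\}$. This set is $U_F^-$.

The Morse complex of an isolating block computes its homology relative to the exit set \cite{Fl2,Sa}. Counting gradient lines by their intersections with $C$ is the Morse description of the cap product. Finally, a point of type III gives one generator, on which $H^1(\Sigma)$ acts as zero. This agrees with $H_*(U_F,U_F^-)$, which has rank one and the same parity.
\end{proof}

\subsection{Pseudo-Anosov maps}

Suppose that $U_F^-$ contains $m>0$ arcs. Then it is neither empty nor all of $\del U_F$, so $H_0(U_F,U_F^-)=H_2(U_F,U_F^-)=0$. The Euler characteristic then shows that
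\begin{equation}\label{rank}
H_*(U_F,U_F^-)\ \text{is concentrated in degree one and has rank}\ m-\chi(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{pa}]
There are no reducing curves and no periodic pieces, so (1) follows from Proposition \ref{mono} and Theorem \ref{main}.

The fixed set of the standard form map consists of points and one annulus for each unrotated boundary circle. By \eqref{rank}, an unrotated $p$-pronged point contributes rank $p-1$, and such an annulus contributes rank $p$. A rotated point contributes rank one. Hence $HF_*(h)$ and $CF_*(\phi_{sm})$ have the same rank. By (1) the differential must vanish, which is (2).

Each summand in Theorem \ref{main} is concentrated in a single degree, which gives (3).
\end{proof}

\begin{remark}\label{sm}
A map $\phi_{sm}$ can be obtained by changing \eqref{prong} as follows.

At an unrotated singularity put $z=\sqrt q\,e^{2\pi i\theta}$ and take $g=q^{p/2}$ near $0$, so that $H=\mathrm{Im}\,z^p$ there. Add $\epsilon\,\mathrm{Im}\,z$ times a cutoff function. For small $\epsilon$ the critical points are the $p-1$ roots of $pz^{p-1}+\epsilon$, and all are saddles. A closed orbit would enclose an extremum, so there are no other fixed points.

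At an unrotated boundary circle, omit the collar, take $g=q^2$ near $0$, and add $\pm\epsilon q$ times a cutoff function. This rotates the boundary slightly in either direction and creates $p$ saddles on $q=\epsilon/2$. Any new fixed point is near $q=0$, where the flow is too slow to go around the boundary in unit time. So the same argument excludes other fixed points.
\end{remark}

\subsection{Reducible maps}\label{redproof}

\begin{proof}[Proof of Theorem \ref{red}]
Part (1) is Proposition \ref{mono}. For a standard form map in the sense of \cite[Definition 4.6]{CC}, merge each family of parallel annuli into one. The resulting decomposition satisfies (M), because parallel twists there have the same sign, so the proposition applies.

For (2), sort the summands of Theorem \ref{main}. The subsurfaces without pronged boundary give the first term. The other subsurfaces give the second, by \eqref{rank}. The rotation centers in $\Sigma_1$ all have index $+1$, so there are $\Lambda(\phi|_{\Sigma_1})$ of them. With the two points in each flipped annulus they give the third term. The interior fixed points of the pseudo-Anosov pieces give $C_{pA}$.

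Outside the first term each summand is concentrated in a single degree, which gives (3).
\end{proof}

The formula in \cite[Theorem 4.16]{CC} distributes our second term over three cases.
\begin{itemize}
\item A fixed piece $S$ meeting pseudo-Anosov pieces along one circle, with $m$ prongs, contributes there a relative homology group of the once-punctured $S$, of rank $1-\chi(S)$, and $m-1$ further generators.
\item A fixed piece $S$ meeting them along several circles, with $m$ prongs in all, contributes a relative homology group of rank $-\chi(S)$ and $m$ further generators.
\item When our $F$ is an annulus with $m$ prongs, its $m$ generators are counted there as boundary fixed points of the pseudo-Anosov pieces.
\end{itemize}
In each case the total is $m-\chi(F)$ odd generators, so the formulas agree once Ni's term is included. The flow lines that can join a fixed piece to an adjacent pseudo-Anosov piece are the gradient lines in $U_F$ found in Step 3.

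\end{document}
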